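# Drift and capture at a resonance in slow-fast Hamiltonian systems with many slow degrees of freedom

Claude

*Autonomous unpublished manuscript*

*Abstract*

A slow-fast Hamiltonian system that crosses a resonance repeatedly loses its adiabatic invariant through small scatterings and rare captures. Both effects reach order one on times of order $\varepsilon^{-3/2}$, where $\varepsilon$ is the ratio of the time scales. Rigorous results on this scale have been confined to periodic slow motion. We treat any number of slow degrees of freedom, with integrable or ergodic slow motion, and we allow tangencies with the resonant surface. We prove that between captures the integrals of the averaged system follow an explicit drift. We bound the probability of capture from both sides in terms of the Jacobian of this drift. Where there is no escape from the resonance the bounds coincide, and they give the exact law of the time and place of the first capture. Surfatron acceleration by a wave of variable amplitude is considered as an example.

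## INTRODUCTION

A charged particle that moves in a magnetic field and meets a short wave takes part in a slow motion and a fast one. Averaging over the phase of the wave shows that the conjugate action is almost constant, that is, it is an adiabatic invariant. Averaging breaks down on the resonant surface, where the frequency of the phase vanishes. Most trajectories that reach this surface are scattered: the action changes by an amount of order $\sqrt\varepsilon$, which depends on the phase. A fraction of order $\sqrt\varepsilon$ is captured, travels along the surface, and escapes with a quite different action.

A single crossing is well understood. The probability of capture, the distribution of the jump and the rule that determines the point of escape are given in [1, 2]. The phase at the crossing was computed with an error estimate in [3]. The mean jump is proportional to the area of the oscillatory domain of a certain pendulum [2]. Both effects therefore become large after about $\varepsilon^{-1/2}$ crossings, which take time $\varepsilon^{-3/2}$.

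In [1] the long-term motion is described as a random walk, on the basis of a heuristic criterion for independence of successive phases. Random phases also underlie the kinetic equation of [4], where it is observed that the probability of capture is minus the derivative of the mean jump. A proof was given by Dolgopyat [5] for periodic slow motion, with one slow angle. Under non-degeneracy conditions, he showed that the adiabatic invariant converges to a Markov process with drift and jumps. Other long-time results, such as [6, 7], concern the standard map, which models scattering without capture. To our knowledge, nothing has been proved on this time scale for a given system with several slow degrees of freedom. In such a system the slow motion may be chaotic, and nearly tangent crossings are usually unavoidable.

Here we establish the drift for such systems (Theorem 1) and study the law of capture (Theorem 2). We prove independence of phases only for a fixed number of crossings, and pass to long times by conservation of phase volume, as in the averaging theorems of Anosov [8] and Kasuga [9]. The law of capture then comes from a volume balance. The drift compresses phase volume and the exact flow does not, so the excess must be captured.

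We do not prove that successive captures are independent. Where captures and escapes both occur along a drift trajectory, we obtain in general only bounds for the probability of capture. On these two points [5] gives more in its own setting.

## SLOW-FAST HAMILTONIAN SYSTEMS

Consider the Hamiltonian
$$H=H_0(I,z)+\varepsilon H_1(I,\varphi,z). \tag{1}$$
Here $I\in\mathbb R$, $\varphi$ is an angle mod $2\pi$, and $z=(p,q)$ ranges over a symplectic manifold of dimension $2n$. The conjugate pairs are $(I,\varphi)$ and $(p,\varepsilon^{-1}q)$. A two-frequency system takes this form after partial averaging near one resonance [1]; we regard (1) as exact. All functions are $C^\infty$, and solutions are assumed to exist for all time. The flow preserves $d\mu=dI\,d\varphi\,dz$.

Put $\delta=\sqrt\varepsilon$. We use three times,
$$\sigma=\delta t,\qquad \tau=\varepsilon t,\qquad s=\delta^3t,$$
and call $\tau$ the slow time. In the adiabatic system $I$ is constant and $du/d\tau=\{u,H_0\}$, where the bracket is taken with respect to $z$.

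Let $\omega=\partial H_0/\partial I$, and assume $\partial\omega/\partial I>0$. The resonant surface $\mathcal R=\{\omega=0\}$ is a graph $I=a(z)$, and we use $z$ as the coordinate on it. Let $\Lambda,g,f$ be the restrictions to $\mathcal R$ of $H_0,\ \partial\omega/\partial I,\ H_1$. The function $\Lambda$ generates the resonant flow. Put $b=\{a,\Lambda\}$. Adiabatic trajectories are tangent to $\mathcal R$ where $b=0$.

Let $P=(I-a(z))/\delta$. For bounded $P$, the equations of motion in time $\sigma$ are $O(\delta)$-close, with their derivatives, to those of a pendulum with frozen $z$:
$$\frac{dP}{d\sigma}=-f_\varphi-b,\qquad \frac{d\varphi}{d\sigma}=gP,\qquad E=\tfrac12gP^2+f+b\varphi=\text{const}. \tag{2}$$
For each $z$, the oscillatory domain $W$ is the interior of the set of points whose trajectories are bounded when $\varphi$ is lifted to the line. Denote its area on the cylinder by $S(z)$. If $b\ne0$, almost all other trajectories come from infinity, turn, and go back to infinity. We call them passing, and label them by $\xi=E/b \bmod 2\pi$.

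We work in a domain $\mathcal G$ of the $(I,z)$-space, under the following assumptions.

**A.** There is a proper submersion $y$ of $\mathcal G$ onto an open set $Y\subset\mathbb R^d$. Its components are integrals of the adiabatic system, and $I$ is one of them. The adiabatic flow is ergodic on almost every level of $y$.

**B.** Zero is a regular value of $b$.

**C.** The function $f$ is analytic in $\varphi$, and is non-constant in $\varphi$ for almost all $z$.

**D.** For almost all $z\in\mathcal R$,
$$\kappa(z)=\frac{\partial}{\partial I}\bigg|_{I=a(z)}\int_0^{\tau_1}\omega\big(I,z(\tau;I,z)\big)\,d\tau\ne0 .$$
Here $z(\tau;I,z)$ is the adiabatic motion that starts at $z$. The upper limit $\tau_1$ is the time of the next crossing for $I=a(z)$, and is held fixed.

Assumption A covers periodic and ergodic slow motion, with $y=(I,H_0)$. It also covers non-degenerate integrable slow motion, with $y$ formed by $I$ and the slow actions. Assumption D is the nonlinearity on which the heuristic criterion of [1] rests.

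Let $\nu$ be the image of $\mu$ under $y$. For a locally integrable function $u$ on $\mathcal R\cap\mathcal G$, let $[u](y)$ be the density, with respect to $\nu$, of the image of $u\,dz$. This density exists because $|b|\,dz$ is the flux of $dI\,dz$ through $\mathcal R$, and an invariant null set carries no flux. Define the drift by
$$v=-\Big[\,S\,b\,\frac{\partial y}{\partial I}\Big]. \tag{3}$$
For example, if $n=1$ and the slow motion has period $\tau_0$ and crossing points $z_j$, then
$$[u]=\sum_j\frac{u(z_j)}{2\pi\tau_0|b(z_j)|}.$$
So (3) corresponds to the known mean jump $-\delta S\,\mathrm{sign}(b)/2\pi$ of $I$ at each crossing.

**Theorem 1.** *Assume A–D. Let the initial point have a probability density with respect to $\mu$ that is bounded uniformly in $\varepsilon$. Take $\Psi\in C_c^\infty(Y)$, regard $\Psi$ and $v\cdot\nabla\Psi$ as functions on the phase space that vanish outside $\mathcal G$, and define $r(s)$ by*
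$$\Psi\Big|_0^s=\int_0^s v\cdot\nabla\Psi\,ds'+\int_0^{s/\delta}\mathbf 1_W\,\{\Psi|_{\mathcal R},\Lambda\}\,d\tau+r(s). \tag{4}$$
*Then $\mathbb E\sup_{s\le s_0}|r(s)|\to0$ as $\varepsilon\to0$, for every $s_0$.*

Thus $y$ is carried by the resonant flow while the point is in the oscillatory domain, and obeys $dy/ds=v(y)$ the rest of the time. The interval may contain several captures and escapes. Since the flow preserves the bound on the density, the theorem also holds on an interval that begins at any later time, however large.

To describe captures we take a harmonic wave, $H_1=A(I,z)\cos\varphi$ with $A>0$. Then
$$S=(A/g)^{1/2}S_0(|b|/A),$$
where $S_0(\beta)$ is the area of the separatrix loop of $P^2/2+\cos\varphi+\beta\varphi$. The function $S_0$ is continuous, is $C^1$ for $\beta>0$, and vanishes for $\beta\ge1$. Also $S_0'=O(|\ln\beta|)$ as $\beta\to0$. By B, $S$ is continuous with locally integrable gradient, and $bS$ is $C^1$. Hence $v$ is $C^1$ on the open set $Y_0$ of regular values of $y|_{\mathcal R}$.

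Let $x_\pm=\max(\pm x,0)$, and introduce the rates of capture and escape
$$\lambda_\pm=\big[\{S,\Lambda\}_\pm\big].$$
Since $b\,\partial y/\partial I=\{y|_{\mathcal R},\Lambda\}$, integration by parts in (3) gives $\operatorname{div}_\nu v=\lambda_--\lambda_+$. This is the multidimensional form of the relation found in [4]. Let $y_s$ be the drift trajectory starting at $y$. The Jacobian of the map $y\mapsto y_s$ with respect to $\nu$ is
$$D_s(y)=\exp\int_0^s(\lambda_--\lambda_+)(y_{s'})\,ds'. \tag{5}$$

For a point of $W$, let $\mathcal A$ be the area enclosed by its frozen trajectory. Put $W_\eta=\{\mathcal A\le S-\eta\}$. Let $s_\eta$ be the first time at which the trajectory is in $W_\eta$, and let $z_\eta$ be the value of $z$ at that time. The small depth $\eta$ excludes trajectories that only graze the separatrix. All limits in the next theorem are taken as $\varepsilon\to0$ and then $\eta\to0$.

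**Theorem 2.** *Assume A, B, D and $H_1=A\cos\varphi$ with $A>0$. Let the initial point have a fixed probability density, concentrated on points for which $y_s\in Y_0$ for $0\le s\le s_0$. Then, for every bounded continuous $F(s,z)\ge0$,*
$$\limsup\ \mathbb P(s_\eta>s_0)\le\mathbb E\min_{s\le s_0}D_s, \tag{6}$$
$$\limsup\ \mathbb E\big(F(s_\eta,z_\eta)\mathbf 1_{s_\eta\le s_0}\big)\le\mathbb E\int_0^{s_0}D_s\,\big[F(s,\cdot)\{S,\Lambda\}_+\big](y_s)\,ds. \tag{7}$$
*If $\lambda_-=0$ in a neighbourhood of these drift trajectories, then the upper and lower limits in (7) both equal the right-hand side. In particular,*
$$\mathbb P(s_\eta>s_0)\longrightarrow\mathbb E\exp\Big(-\int_0^{s_0}\lambda_+(y_s)\,ds\Big).$$

With $F=1$, inequality (7) bounds the probability of capture from above, while (6) bounds it from below. If the drift trajectories stay in $Y_0$ and $\inf_sD_s=0$ on them, then (6) shows that the probability of never being captured tends to zero, whether or not there are escapes.

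## SUCCESSIVE PASSAGES THROUGH THE RESONANCE

Away from the resonance we make two steps of averaging. We work over a compact part of $\mathcal G$, in the region $|\omega|\ge N_0\delta$ with $N_0$ large. Write $\Sigma^k$ for any function whose derivatives of order $l$ in $(I,z)$, and of any order in $\varphi$, are $O(|\omega|^{-k-l})$. The full Poisson bracket of $\Sigma^k$ and $\Sigma^l$ is $\Sigma^{k+l+1}$. The bracket of $\chi=\Sigma^k$ with $H_0$ is $\omega\chi_\varphi+\varepsilon\Sigma^{k+1}$.

Let $\bar H_1$ be the mean of $H_1$ over $\varphi$, and put $\tilde H_1=H_1-\bar H_1$. Choose $\chi_1=\Sigma^1$ with $\omega\,\partial_\varphi\chi_1=\tilde H_1$. The time-one map of $\varepsilon\chi_1$ removes $\tilde H_1$ and leaves a remainder $\varepsilon^2\Sigma^2$. The time-one map of $\varepsilon^2\chi_2$, with a suitable $\chi_2=\Sigma^3$, removes the oscillating part of this remainder. Both maps preserve the classes $\Sigma^k$, since they are $O(\varepsilon/\omega^2)$-close to the identity when $I$ and $z$ are measured in units of $|\omega|$. We obtain canonical variables $(J,\psi,w)$ with
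$$I=J-\varepsilon\tilde H_1/\omega+\varepsilon^2\Sigma^3,\qquad \varphi=\psi+\varepsilon\Sigma^2,\qquad z=w+\varepsilon^2\Sigma^2, \tag{8}$$
$$H=H_0(J,w)+\varepsilon\bar H_1(J,w)+\varepsilon^2\bar H_2(J,w)+\varepsilon^3\Sigma^4,\qquad \bar H_2=\Sigma^2. \tag{9}$$

Call a point of $\mathcal G\setminus\mathcal R$ typical if its adiabatic trajectory meets $\mathcal R$ only where $b\ne0$, $\kappa\ne0$ and $f$ is non-constant. Almost every point is typical, because the flow sweeps a null subset of $\mathcal R$ into a null subset of $\mathcal G$.

Let $u(P,\varphi,z)$ be continuous, with compact support in the open set filled by passing trajectories. Let $u^*(z,\xi)=\int u\,d\sigma$ be its integral along the passing trajectory with label $\xi$.

**Lemma 1.** *Let $(I_0,z_0)$ be typical. Let its adiabatic trajectory cross $\mathcal R$ at $z_1,\dots,z_M$ for $0<\tau<L$, and not at $\tau=L$. Take the initial values $J=I_0$, $w=z_0$, with $\psi=\psi_0$ uniformly distributed. Then, as $\varepsilon\to0$, $(I,z)$ converges in probability to the adiabatic trajectory, uniformly on $[0,L]$. Moreover, $\int_0^{L/\delta}u\,d\sigma$ converges in distribution to $\sum_ju^*(z_j,\xi_j)$, where the $\xi_j$ are independent and uniform.*

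The proof makes the phase-stretching argument of [1] precise. Its last step is the usual cutting of an expanded curve into full turns, as in [5, 6].

*Proof.* **The jump depends on the phase.** Let $b>0$; the case $b<0$ follows by changing the signs of $P$ and $\varphi$. Put $V=f+b\varphi$. Call $E$ regular if the first point from the left at which $V=E$ is not a critical point of $V$. By C, all but finitely many values mod $2\pi b$ are regular.

Consider the time taken by the passing trajectory to go from a fixed phase to the turning point and back to another fixed phase. It is a sum of two integrals of $(2g(E-V))^{-1/2}d\varphi$. As the two phases tend to $-\infty$, its derivative in $E$ tends to a function $\Theta(E)$, analytic at regular $E$. If $|gP|$ is about $N$ at both phases, the derivative equals $\Theta+O(1/N)$, because the omitted tails are integrals of $g(2g(E-V))^{-3/2}$.

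We claim that $\Theta\ne0$ almost everywhere. If $V$ has critical points, the time tends to infinity at the upper end of each interval of regular values, so $\Theta\not\equiv0$ on that interval. Otherwise $V$ is invertible, and $d\varphi/dV=1/b+\sum_{k\ne0}c_ke^{ikV/b}$. The Fourier coefficients of $\Theta$ are then
$$2c_k\,\frac{ik}{b}\int_0^\infty\frac{e^{-ikx/b}}{\sqrt{2gx}}\,dx .$$
They all vanish only if $f$ is constant. The claim follows by analyticity.

Put $Q_j(\xi)=b^2\Theta(b\xi)$ at $z=z_j$. Choose finite unions $K_j$ of closed arcs, of nearly full measure in the circle, on which $b\xi$ is regular and $Q_j\ne0$. Then fix a large $N$. In the rest of the proof, the constants in $O(\cdot)$ do not depend on $N$ or $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$ at fixed $N$.

**The trajectory.** Put $\tilde\omega=\omega(J,w)$. Before and after each crossing we place an incoming and an outgoing section, $|\tilde\omega|=N\delta$. Let a prime denote $d/d\tau$. Outside the sections, (9) gives $J'=O(\varepsilon^2\tilde\omega^{-4})$, and $w'$ differs from the adiabatic vector field by $O(\delta)$. Hence
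$$\tilde\omega'=\{\omega,H_0\}+O(N^{-4})+O(\delta).$$
Near $z_j$ the bracket is close to $-gb\ne0$. So $|\tilde\omega|$ changes monotonically near the sections, at a rate of order one, and
$$\int|\tilde\omega|^{-k}d\tau=O\big((N\delta)^{1-k}\big),\qquad k>1.$$
Thus $J$ changes by $O(\delta)$ between crossings, and $w$ follows the adiabatic trajectory.

Define $\xi_j$ as the value of $\varphi+(gP^2/2+f)/b$ at the $j$-th incoming section. If $\xi_j\in K_j$, the solution follows a passing trajectory of (2) for a bounded time $\sigma$ and reaches the outgoing section. It contributes $u^*(z_j,\xi_j)+o(1)$ to the integral, provided $N$ is large compared with the support of $u$. It remains to find the joint distribution of the $\xi_j$.

**Variations between crossings.** Let $d$ denote differentiation with respect to $\psi_0$ at fixed time, and put $U=\varepsilon\,d\psi$. By (9),
$$\begin{aligned}(dJ)'&=O(\varepsilon\tilde\omega^{-4})\,U+O(\varepsilon^2|\tilde\omega|^{-5})(|dJ|+|dw|),\\ (U,dw)'&=\big(\mathcal L(\tau)+o(1)+O(\varepsilon^2\tilde\omega^{-4})\big)(dJ,dw)+O(\varepsilon^2|\tilde\omega|^{-5})\,U.\end{aligned} \tag{10}$$
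Here $\mathcal L$ is the matrix of the variational equations of the adiabatic system, supplemented by $(\varepsilon\psi)'=\omega$. In those equations $dJ$ is constant. We have
$$\int\varepsilon|\tilde\omega|^{-3}d\tau=O(N^{-2}),\qquad \int\varepsilon^2|\tilde\omega|^{-5}d\tau=O(N^{-4}).$$
Divide the interval between two crossings at a fixed intermediate time.

On the first part, suppose that at the outgoing section $dJ=1$, $dw=o(1)$ and $U=O(N\delta)$. Let $X=\max(|dJ|+|dw|)$. The second line of (10) gives $U=O(X|\tilde\omega|)$. The first line then shows that $dJ$ changes by $O(XN^{-2})$. Gronwall's inequality gives $X=O(1)$. At the intermediate time, $(dJ,dw,U)$ differs from its adiabatic value by $O(N^{-2})+o(1)$.

On the second part, start with a vector of size $O(1)$, and let $X=1+\max(|U|+|dw|)$. By the first line of (10), $dJ$ deviates from its starting value by $O\big(X(\varepsilon|\tilde\omega|^{-3}+N^{-4})\big)$. The integral of this deviation is $O(XN^{-2})$. So again $X=O(1)$, and $U$ and $dw$ differ from their adiabatic values by $O(N^{-2})+o(1)$.

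The adiabatic value of $U$ at the next crossing is $\kappa(z_j)$. Therefore, at the next incoming section,
$$d\psi=\varepsilon^{-1}\big(\kappa(z_j)+O(N^{-2})+o(1)\big)\,dJ_{\rm out},\qquad dJ=O(\delta N^{-3})\,d\psi,\qquad dw=O(\varepsilon)\,d\psi. \tag{11}$$
Apply the estimate for the second part to the initial vector, for which $dJ=dw=0$. It gives the last two bounds of (11) at the first incoming section, with $d\psi=1+O(N^{-2})+o(1)$.

**Variations at a crossing.** Normalize the vector so that $d\psi=1$ at the incoming section. Write $dE=gP\,dP+(f_\varphi+b)\,d\varphi$. At either section $|gP|=N+O(1/N)+o(1)$. If $d\psi$ and $dJ/\delta$ are bounded and $dw=o(\delta)$, then differentiation of (8) gives $dz=o(\delta)$ and
$$\begin{aligned}d\varphi&=d\psi+O(N^{-2})\,d\psi+O(N^{-3})\,dJ/\delta+o(1),\\ dE-b\,d\varphi&=\big(gP+O(N^{-1})\big)\,dJ/\delta+O(N^{-2})\,d\psi+o(1).\end{aligned} \tag{12}$$
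By (11), at the incoming section both $d\varphi$ and $dE/b$ equal $1+O(N^{-2})+o(1)$. So does the variation of $\xi_j$. Indeed, $\xi$ is an integral of (2), so the variation of the time of arrival at the section contributes only $o(1)$.

Between the sections $dz$ remains $o(\delta)$, and $(dP,d\varphi)$ is $o(1)$-close to a solution of the variational equation of (2). For that solution $dE$ is constant. Also $d\varphi=-gP\,d\sigma_*$, where $\sigma_*$ is the time at which the varied trajectory passes the given phase. At entry $d\sigma_*=O(1/N)$. Hence at exit $d\sigma_*=\Theta\,dE+O(1/N)$. Substituting in (12), we find at the outgoing section
$$dJ_{\rm out}=\delta\big(Q_j(\xi_j)+O(1/N)+o(1)\big),\qquad d\psi=O(N),\qquad dw=o(\delta).$$
After division by $dJ_{\rm out}$, these are the data assumed for the first part above. By induction, as long as $\xi_i\in K_i$ for $i\le j$,
$$\frac{d\xi_{j+1}}{d\psi_0}=\frac{\kappa(z_j)\,Q_j(\xi_j)}{\delta}\,\big(1+O(1/N)+o(1)\big)\,\frac{d\xi_j}{d\psi_0}. \tag{13}$$

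**The distribution.** Fix arcs $\Delta_i\subset K_i$. Suppose that, up to measure $o(1)$, the set $\{\xi_i\in\Delta_i,\ i\le j\}$ consists of arcs that $\xi_j$ maps diffeomorphically onto $\Delta_j$. This holds for $j=1$.

By (13), on each such arc $\xi_{j+1}$ makes a number of turns of order $1/\delta$. Cut the arc into full turns, starting at an endpoint of $\Delta_{j+1}$. The two leftover pieces have relative length $O(\delta)$. On a full turn, $\xi_1,\dots,\xi_j$ vary by $O(\delta)$. So $d\xi_{j+1}/d\psi_0$ is constant there up to a factor $1+O(1/N)+o(1)$. This continues the induction and gives
$$\mathbb P(\xi_i\in\Delta_i,\ i\le M)=\big(1+O(1/N)\big)\prod_i\frac{|\Delta_i|}{2\pi}+o(1).$$
Let $\varepsilon\to0$, then let $N\to\infty$, and finally let the $K_j$ exhaust the circle up to a null set. ∎

## DRIFT ON LONG TIME INTERVALS

We regard a function $u(P,\varphi,z)$ as a function on the phase space. Since $d\mu=\delta\,dP\,d\varphi\,dz$, the norm of $u/\delta$ in $L^1(\mu)$ equals $\|u\|_1=\int|u|\,dP\,d\varphi\,dz$. Thus the mean of $\int_0^{s/\delta}|u|\,d\tau$ is at most $Cs\|u\|_1$. This bound lets us discard separatrices and tangencies without studying the motion near them.

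**Lemma 2.** *Let $u$ be integrable. Suppose that it vanishes on $W$, and also for $z$ outside a compact subset of $\mathcal R\cap\mathcal G$. Put $\bar u=\int u\,dP\,d\varphi$. Under the assumptions of Theorem 1,*
$$\mathbb E\sup_{s\le s_0}\Big|\int_0^{s/\delta}u\,d\tau-\int_0^s[\bar u](y)\,ds'\Big|\to0 .$$

*Proof.* Both terms are bounded in the mean by $Cs_0\|u\|_1$. So it suffices to treat a continuous $u\ge0$ with compact support in the set filled by passing trajectories.

Since $dP\,d\varphi=dE\,d\sigma$, the mean of $u^*$ over $\xi$ is $\bar u/(2\pi|b|)$. Spread this mean along short arcs of the adiabatic trajectories that cross $\mathcal R$. We obtain a bounded function of $(I,z)$ whose average over a level of $y$ is $[\bar u]$. In particular, $[\bar u]$ is bounded and has compact support. By A and Birkhoff's theorem, for almost every adiabatic trajectory,
$$\frac1L\sum_{j}\frac{\bar u(z_j)}{2\pi|b(z_j)|}\to[\bar u](y)\qquad(L\to\infty), \tag{14}$$
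where the sum is over the crossings with $0<\tau<L$.

Consider the function $X=L^{-1}\int_0^{L/\delta}u\,d\sigma$ of the initial point. By conservation of volume, $X$ and $[\bar u]$ have the same integral. Hence
$$\|X-[\bar u]\|_{L^1(\mu)}=2\int\big([\bar u]-X\big)_+\,d\mu .$$
The last integrand is bounded and supported in a fixed compact set. Off $\mathcal R$, the change of variables (8) preserves volume and tends to the identity. So Lemma 1 and dominated convergence allow us, as $\varepsilon\to0$, to replace $X$ by $L^{-1}\sum_ju^*(z_j,\xi_j)$ and average over the $\xi_j$. This sum has $O(L)$ non-zero terms, which are bounded and independent. Therefore it differs from the left side of (14) by $O(L^{-1/2})$ in the mean. Thus
$$\lim_{L\to\infty}\limsup_{\varepsilon\to0}\|X-[\bar u]\|_{L^1(\mu)}=0.$$

The function $X$ is the average of $u/\delta$ over an interval of length $\delta L$ in time $s$. Using conservation of volume again,
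$$\Big\|\int_0^{s/\delta}u\,d\tau-\int_0^s[\bar u]\,ds'\Big\|_{L^1(\mu)}\le\delta L\|u\|_1+s\,\|X-[\bar u]\|_{L^1(\mu)} .$$
This proves convergence for each $s$. Both integrals are non-decreasing in $s$, and the second is uniformly Lipschitz. So convergence on fine finite grids of values of $s$ gives convergence of the supremum. ∎

*Proof of Theorem 1.* Take a smooth function $m(x)$ equal to $1/x$ for $|x|\ge1$. Put $x=\omega/\delta$ and
$$\tilde\Psi=\Psi+\delta\,m(x)\,\Psi_I\tilde H_1=\Psi+O(\delta).$$
Since $\{\Psi,H_0\}=0$, differentiation along the exact flow gives
$$\frac{d\tilde\Psi}{ds}=\frac{\Psi_I}{\delta}\Big((xm-1)\,\partial_\varphi H_1+m'\tilde H_1\big(\{\omega,H_0\}-\omega_I\,\partial_\varphi H_1\big)\Big)+O(|m|+\delta).$$
The remainder is supported in a fixed compact set, and its norm in $L^1(\mu)$ is $O(\delta|\ln\delta|)$. The expression in large parentheses is $O(1/(1+x^2))$. On $\mathcal R$ we have $\{\omega,H_0\}=-gb$. By dominated convergence,
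$$\Big\|\frac{d\tilde\Psi}{ds}-\frac{\Psi_I|_{\mathcal R}\,u_0}{\delta}\Big\|_{L^1(\mu)}\to0,\qquad u_0=(xm-1)f_\varphi-m'g\tilde f\,(f_\varphi+b).$$
In $u_0$ we have put $x=gP$ and $\tilde f=\tilde H_1|_{\mathcal R}$.

The function $u_0$ has two properties. Its mean over $\varphi$ is zero. Also, along the trajectories of (2),
$$u_0=b+\frac{dG}{d\sigma},\qquad G=P+m(gP)\tilde f .$$
For fixed $z$ the domain $W$ is bounded and invariant under (2). So the integral of $u_0$ over $W$ is $bS$, and its integral over the complement is $-bS$. Now write
$$\Psi_Iu_0=\Psi_Iu_0\,(1-\mathbf 1_W)+\Psi_Ib\,\mathbf 1_W+\Psi_I\frac{dG}{d\sigma}\,\mathbf 1_W .$$
By Lemma 2 and (3), the first term gives the first integral in (4). The second term is the second integrand in (4), since $\Psi_Ib=\{\Psi|_{\mathcal R},\Lambda\}$.

Denote the third term by $u$. It is bounded, with bounded support. Its average along (2) over an interval of length $L$ in time $\sigma$ has norm $O(1/L)$. On that interval the exact flow converges to the frozen one uniformly on compact sets, and both preserve $dP\,d\varphi\,dz$. So the average of $u$ along the exact flow has norm $O(1/L)+o(1)$. Replacing $u$ by this average changes $\int u\,d\tau$ by $O(\delta L)$, uniformly in the upper limit. Letting $\varepsilon\to0$ and then $L\to\infty$, we see that the third term contributes nothing. ∎

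## CAPTURE INTO THE RESONANCE

We use the classical adiabatic invariance of the inner area [1, 2; 10, Ch. 6]. If a trajectory stays in a fixed compact subset of $W$ for a slow time at most 1, then $\mathcal A$ changes by $O(\delta)$ during that time.

*Proof of Theorem 2.* Take a compact set $B$ of values of $y$ whose drift trajectories stay in $Y_0$ for $0\le s\le s_0$. Let $B_s$ be its image under the drift, and let $K\subset Y_0$ be a compact neighbourhood of the union of the $B_s$. We first use the measure $\mu$ on the initial points with $y\in B$. The constants $C$ do not depend on $\eta$, and $o(1)$ refers to $\varepsilon\to0$ at fixed $\eta$.

**Motion before capture.** Let $\ell$ be the slow time spent in $W\setminus W_\eta$, with $y\in K$, during $0\le s\le s_0$. This layer has area at most $\eta$ for each $z$, so $\int\ell\,d\mu\le C\eta$. Apply Theorem 1 to functions $\Psi$ that coincide on $K$ with the components of $y$. Before time $s_\eta$, and while $y\in K$, the second integral in (4) is at most $C\ell$. By Gronwall's inequality, outside a set of measure $C\sqrt\eta+o(1)$,
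$$\ell\le\sqrt\eta,\qquad |y(s)-y_s|\le C\sqrt\eta\quad\text{for } s\le\min(s_0,s_\eta). \tag{15}$$
Call an initial point good if it satisfies (15) and lies outside $W$. The last condition excludes a further measure $O(\delta)$.

**Conservation of volume.** At time $s\le s_0$, the good points with $s_\eta>s_0$ have $y$ within $C\sqrt\eta$ of $B_s$. The flow preserves $\mu$, so
$$\limsup\ \mu\{s_\eta>s_0\}\le\nu(B_s)=\int_BD_s\,d\nu . \tag{16}$$

**The flux into the oscillatory domain.** Choose a smooth $\tilde S$ such that $|\tilde S-S|\le\eta/8$ and $\int|\nabla\tilde S-\nabla S|\,dz\le\eta$ over a neighbourhood of $K$. Let $\theta$ be a smooth non-decreasing function, equal to 0 below $\eta/4$ and to 1 above $3\eta/4$.

Take a good point with $s_\eta\le s_0$. Consider the interval from the last moment before $s_\eta$ at which $\mathcal A=\tilde S-\eta/4$, up to $s_\eta$. During this interval the point is in $W_{\eta/8}$, and it reaches $W_\eta$ only at the end. By (15), the interval has slow length at most $\sqrt\eta$. So $\mathcal A$ is constant on it up to $o(1)$, and $z$ stays within $C\sqrt\eta$ of $z_\eta$.

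On this interval $\theta(\tilde S-\mathcal A)$ passes from 0 to 1, and $d\tilde S/d\tau=\{\tilde S,\Lambda\}+o(1)$. Hence
$$\int\theta'(\tilde S-\mathcal A)\,\{\tilde S,\Lambda\}_+\,d\tau\ge1-o(1).$$
Define $F^\eta(s,z)$ as the maximum of $F$ over the $C\sqrt\eta$-neighbourhood of $(s,z)$ if $y(a(z),z)$ is within $C\sqrt\eta$ of $B_s$, and as zero otherwise. For $C$ large enough,
$$F(s_\eta,z_\eta)\le(1+o(1))\int_0^{s_0/\delta}\mathbf 1_W\,F^\eta\,\theta'(\tilde S-\mathcal A)\,\{\tilde S,\Lambda\}_+\,d\tau .$$

Integrate this inequality over the initial points. Use conservation of volume and
$$\int_W\theta'(\tilde S-\mathcal A)\,dP\,d\varphi=\int\theta'(\tilde S-\mathcal A)\,d\mathcal A\le1 .$$
With $X_F=F(s_\eta,z_\eta)\mathbf 1_{s_\eta\le s_0}$, we obtain
$$\limsup\int X_F\,d\mu\le\int_0^{s_0}\!ds\int_{y\in B_s}F\,\{S,\Lambda\}_+\,dz=\int_BR_F\,d\nu, \tag{17}$$
where
$$R_F(y)=\int_0^{s_0}D_s\,\big[F(s,\cdot)\{S,\Lambda\}_+\big](y_s)\,ds .$$

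**Arbitrary initial density.** This step adapts an argument of Eagleson [11]. Pass to subsequences, first in $\varepsilon$ and then in $\eta$, along which $X_F$ and $X_1$ have weak-$*$ limits $\pi_F$ and $\pi_1$. We show that these limits depend only on $y$.

Shift the initial point along the exact flow by a bounded slow time. This changes $s_\eta$ by $O(\delta)$ and does not change $z_\eta$ or the event $s_\eta\le s_0$, with two exceptions. One of the two points may not be good. Or the trajectory may visit $W_\eta$, with $y\in K$, during an interval of bounded slow length at either end of $[0,s_0]$.

A visit to $W_\eta$ is followed by a stay in $W$ of slow length at least $c(\eta)>0$, by the invariance of $\mathcal A$ and the continuity of $S$. The part of $W$ near $K$ has measure $O(\delta)$. So the second exception has measure $o(1)$. The shift therefore changes $X_F$ by at most $C\sqrt\eta+o(1)$ in $L^1$ on compact sets.

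For a fixed time $t$, the shift converges to $\varphi\mapsto\varphi+\omega t$. Thus $\pi_F$ does not depend on $\varphi$. For a fixed slow time, Lemma 1 shows that the shift of a test function of $(I,z)$ converges in $L^1$ to its shift by the adiabatic flow. Thus $\pi_F$ is invariant under that flow, and by A it is a function of $y$.

Since $B$ was arbitrary, (16) and (17) give, for almost every $y$,
$$1-\pi_1\le\min_{s\le s_0}D_s,\qquad \pi_F\le R_F .$$
Integration against the initial density proves (6) and (7).

If $\lambda_-=0$, then (5) gives $R_1=\int_0^{s_0}\lambda_+D_s\,ds=1-D_{s_0}$. The two inequalities then force $\pi_1=R_1$. Applying the second inequality to $\sup F-F$ gives $\pi_F\ge R_F$. Hence every limit point $\pi_F$ equals $R_F$. ∎

## AN EXAMPLE: SURFATRON ACCELERATION

Consider a relativistic particle in a uniform magnetic field and an oblique electrostatic wave [1, 12]. We allow the amplitude of the wave to vary slowly in space:
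$$H=\gamma-\omega_0I+\varepsilon A(q)\cos\varphi,\qquad \gamma=\sqrt{1+(kI+p\cos\alpha)^2+p^2\sin^2\alpha+\Omega^2q^2}.$$
Here $\gamma$ is the energy of the particle, and $A>0$ is bounded together with its derivatives. We take $0\le\alpha<\pi/2$ and $\sin\alpha<\beta<1$, where $\beta=\omega_0/k$. In this case the trajectories of the resonant flow are unbounded. On the resonant surface,
$$g=\frac{k^2(1-\beta^2)}{\gamma},\qquad b=\frac{\Omega^2q\cos\alpha}{k(1-\beta^2)\gamma}.$$

Take $y=(I,h)$ with $h=H_0$. The adiabatic motion is a Larmor rotation with period $\tau_0=2\pi\gamma/\Omega$. Let $\theta$ be its angle, and put
$$\rho^2=\gamma^2-1-k^2I^2\sin^2\alpha,\qquad c=\omega_0\gamma-k^2I\sin^2\alpha .$$
Then $\omega=(k\rho\cos\alpha\cos\theta-c)/\gamma$. The two crossings $\theta=\pm\theta_0$ have the same $p$ and opposite $q$. Assumptions A–C hold in the domain $\rho>0$.

To check D, note that the integrals of $\omega$ between successive crossings are
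$$\Phi_1=\frac{2k\rho\cos\alpha}{\Omega}(\sin\theta_0-\theta_0\cos\theta_0),\qquad \Phi_2=\Phi_1-\frac{2\pi c}{\Omega}.$$
The two values of $\kappa$ are their derivatives in $I$ at fixed $h$. These derivatives are analytic on the connected set of levels that cross the resonance. As $\theta_0\to0$, the positive function $\Phi_1$ tends to zero, so its derivative is not identically zero. In the same limit $\partial_I\Phi_2\to-2\pi(\omega_0^2-k^2\sin^2\alpha)/\Omega\ne0$. So D holds.

Let $S_+$ and $S_-$ be the areas at the crossings with $q>0$ and $q<0$. By Theorem 1, between captures
$$\frac{dh}{ds}=0,\qquad \frac{dI}{ds}=-\frac{\Omega\,(S_+-S_-)}{4\pi^2\gamma}.$$
For a wave of constant amplitude, $S_+=S_-$. Then the energy is constant between captures on times of order $\varepsilon^{-3/2}$, and Theorem 2 gives only an upper bound for the probability of capture.

Now let $A=A_\pm$ for large $\pm q$, with
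$$A_-<b_\infty<A_+,\qquad b_\infty=\frac{\Omega\sqrt{\beta^2-\sin^2\alpha}}{k\beta\sqrt{1-\beta^2}}.$$
The inequality $A_+>b_\infty$ is the condition for unlimited acceleration in [1, 12]. At fixed $h$ we have $|b|=b_\infty+O(1/\gamma)$, with derivative $O(\gamma^{-2})$. So at high energies $S_-=0$, while $S_+$ increases with $\gamma$ and is asymptotic to $\text{const}\cdot\gamma^{1/2}$.

At these energies there are no escapes, and Theorem 2 gives the exact law. Scattering slows the particle down. The limiting probability that it goes from energy $\gamma_0$ to energy $\gamma$ without capture is
$$\frac{S_+(\gamma)}{S_+(\gamma_0)}\approx\Big(\frac{\gamma}{\gamma_0}\Big)^{1/2}.$$
Thus almost all particles of sufficiently high initial energy are captured, although the probability at each turn is of order $\sqrt\varepsilon$.

The same calculation applies when the amplitude fluctuates chaotically. Add to $H_0$ the Hamiltonian of the geodesic flow on a closed surface of negative curvature, and add to $A$ a $C^1$-small function on that surface. The geodesic flow is mixing [13], so A holds with its energy as a third integral. The functions $b$ and $\kappa$ do not change. On a compact range of high particle energies and of geodesic energies, there are still no escapes. The law above then holds with $S_+$ replaced by its mean over the surface.

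Finally, the theorems apply when the crossings themselves occur chaotically. On a closed surface of negative curvature, take
$$H_0=\tfrac12|p|^2+\tfrac12\big(I-a(q)\big)^2,$$
with any harmonic wave of positive amplitude. Let $I$ range over a small interval of regular values of $a$. Suppose that every geodesic segment of some fixed length contains points where $a$ is above this interval and points where it is below. At high energy the adiabatic flow is Anosov, and hence ergodic [13]. The times $\tau_1$ between crossings are uniformly small, and $\kappa=\tau_1(1+O(\tau_1^2))>0$. The function $b=\langle da,p\rangle$ has zero as a regular value. So A–D hold, although every level of $y$ contains trajectories tangent to the resonant surface.
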